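\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{{\rm Im}\,\mathbb{H}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\hK}{hyper-K\"ahler\ }

\begin{document}
\title{A short proof of Hattori's theorem\\ on Taub-NUT deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hattori defined Taub-NUT deformations for a wide class of \hK quotients
of $\HH^N$. He proved that they preserve the complex analytic structure
and, in the smooth case, the holomorphic symplectic form and the K\"ahler
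class. We give a short proof of this theorem. It rests on a description
of the semistable points which does not involve the metric, holds for all
real parameters, and follows from the convexity of the logarithm of a sum
of exponentials. We also show that the two K\"ahler forms differ by a
$dd^c$-exact form.
\end{abstract}

\section{Introduction}
\subsection{Taub-NUT deformations}
Let $\omega_1,\omega_2,\omega_3$ be the K\"ahler forms of a \hK manifold
with complex structures $I_1,I_2,I_3$. We always use $I_1$ as the complex
structure, so that $\omega_\C:=\omega_2+\I\omega_3$ is a holomorphic
symplectic form. On a noncompact manifold, $I_1$, $\omega_\C$ and the class
of $\omega_1$ need not determine a complete metric. Indeed, LeBrun \cite{L}
identified Hawking's Taub-NUT space \cite{Haw} with flat $\C^2$ as a
holomorphic symplectic manifold.

Analogues of the Taub-NUT metric were obtained from torus actions by
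Gibbons, Rychenkova and Goto \cite{GRG} and by Bielawski \cite{B}. For
nonabelian groups, Dancer \cite{D} and Dancer and Swann \cite{DS2} used
Kronheimer's metric on $T^*G^\C$ \cite{Kr}. Hattori \cite{Ha} gave a common
framework for these constructions and extended LeBrun's result to it.

Kempf-Ness type theorems for spaces built from $T^*G^\C$ were later
obtained by Takayama \cite{T}, for bow varieties, and by Mayrand \cite{M}.
The latter work is the closest to ours. Mayrand identifies moment map
semistability with algebraic semistability on a smooth affine variety,
provided that the exponential of the K\"ahler potential dominates all
polynomials and the level is a multiple of the differential of a character.
He also verifies the growth condition for $T^*G^\C$. This gives a second
route to Hattori's biholomorphism for such levels, through geometric
invariant theory.

In this paper we prove Hattori's theorem for all levels at once, by a
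direct argument.

\subsection{Notation and the main theorem}
Let $H\subset Sp(N)$ be a compact connected group acting on $M=\HH^N$, with
\hK moment map $\hat\mu:M\to\ImH\otimes\h^*$. Write $Z_H\subset\h^*$ for the
space of $H$-invariant elements, and fix
$\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\ImH\otimes Z_H$. Since a constant can be
absorbed into $\zeta$, we assume $\hat\mu(0)=0$. The subscript $\C$ on a
moment map or a level means the second component plus $\I$ times the third.

Let $G$ be a compact connected Lie group and
$\rho=(\rho_0,\rho_1):H\to G\times G$ a homomorphism. We use the same
letters for the complexified homomorphisms. Put
\[
K=H_\rho:=\{h\in H;\ \rho_0(h)=\rho_1(h)\},
\]
which may be disconnected, and let $\iota:K\to H$ be the inclusion. Let
$N_G\cong T^*G^\C$ be Kronheimer's manifold, and $\nu$ the \hK moment map of
its $G\times G$-action (see Section \ref{s2}). Then
\[
\mu:=\iota^*\circ\hat\mu,\qquad \sigma(x,p):=\hat\mu(x)+\rho^*\nu(p)
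\]
are \hK moment maps for $K$ on $M$ and for $H$ on $M\times N_G$. The
\emph{Taub-NUT deformation} of $\mu^{-1}(\iota^*\zeta)/K$ is
$\sigma^{-1}(\zeta)/H$. When these quotients are smooth, we call their
K\"ahler forms $\omega_i^{\iota^*\zeta}$ and $\omega_i^\zeta$. Finally we put
$d^cf:=-df\circ I_1$, so that $dd^c=2\I\partial\bar\partial$.

\begin{thm}\label{main}
Suppose that the map
$\bar\rho:H^\C/K^\C\to(G^\C\times G^\C)/\Delta_{G^\C}$ induced by $\rho$ is
surjective, where $\Delta_{G^\C}$ is the diagonal. Then for every
$\zeta\in\ImH\otimes Z_H$ there is an isomorphism of complex analytic spaces
\[
\psi:\mu^{-1}(\iota^*\zeta)/K\to\sigma^{-1}(\zeta)/H.
\]
If $K$ acts freely on $\mu^{-1}(\iota^*\zeta)$, then both quotients are
smooth complete \hK manifolds, and
\[
\psi^*\omega_\C^{\zeta}=\omega_\C^{\iota^*\zeta},\qquad
\psi^*\omega_1^\zeta=\omega_1^{\iota^*\zeta}+dd^cv
\]
for a smooth real function $v$. In particular
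$[\psi^*\omega_1^\zeta]_{DR}=[\omega_1^{\iota^*\zeta}]_{DR}$.
\end{thm}

This is Theorem 1.1 of \cite{Ha}, with the equality of de Rham classes
sharpened to an equality modulo $dd^c$.

\subsection{Outline of the proof}
Put $Y:=\mu_\C^{-1}(\iota^*\zeta_\C)$ and $Y':=\sigma_\C^{-1}(\zeta_\C)$. As
in \cite{Ha}, linear algebra gives $Y'=H^\C\times_{K^\C}Y$, and the theorem
of Heinzner and Loose \cite{HL} presents the two \hK quotients as quotients
of open sets of semistable points. The difficulty is to show that these open
sets correspond, since they are defined by different metrics.

Hattori compares the orbits which meet the level sets of the moment maps.
This needs existence criteria for minima of convex functions on symmetric
spaces modulo stabilizers, a variational formula for the potential of $N_G$,
distance estimates in $G\backslash G^\C$, and a rescaling of the level. We
compare orbit closures instead, and need none of these tools.

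The parameter $\zeta_1$ defines a homomorphism $\chi$ from the complex group
to $\R$. Call a point $z$ \emph{tame} if $\chi(g)$ is bounded above whenever
$gz$ stays in a compact set. We show that a point is semistable exactly when
its orbit closure contains a tame point. This condition is topological, so
it passes directly between $Y$ and $H^\C\times_{K^\C}Y$.

For integral $\zeta_1$, tameness is King's criterion \cite[Lemma 2.2]{Kin},
which is also the basis of \cite{M}. Minimizing over an orbit closure is the
idea of Kempf and Ness \cite{KN}. Our contribution is Lemma \ref{key}, which
deduces a logarithmic bound for $\chi$ from tameness by one application of
convexity. It takes the place of invariant polynomials and of the
Hilbert-Mumford criterion, and so no rationality of $\zeta_1$ is needed.

Section \ref{s2} recalls $N_G$ and estimates its K\"ahler potential. Section
\ref{s3} contains the criterion for semistability. We prove Theorem
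\ref{main} in Section \ref{s4} and work out an example in Section \ref{s5}.
We quote only the construction of $N_G$ (Theorems \ref{kr1} and \ref{kr2})
and the general theory of K\"ahler quotients (Theorem \ref{quot}), which are
also used in \cite{Ha}.

\section{The \hK manifold $T^*G^\C$}\label{s2}
\subsection{Nahm's equations}
Fix an invariant inner product on $\g$, and use it to identify $\g^*$ with
$\g$. With the $L^2$-metric, $\mathcal{A}:=C^1([0,1],\g)\otimes\HH$ is a flat
\hK space, and $I_1(t_0,t_1,t_2,t_3)=(-t_1,t_0,-t_3,t_2)$. Let
$\mathcal{N}_G\subset\mathcal{A}$ be the set of solutions of
\[
\dot T_i+[T_0,T_i]+[T_j,T_k]=0,\qquad (i,j,k)\text{ a cyclic permutation of }
(1,2,3).
\]
It is preserved by the action of $\mathcal{G}:=C^2([0,1],G)$ given by
\[
g\cdot T=(\Ad_gT_0-\dot gg^{-1},\Ad_gT_1,\Ad_gT_2,\Ad_gT_3).
\]
Let $\mathcal{G}_0$ be the kernel of $g\mapsto(g(0),g(1))$, and
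$N_G:=\mathcal{N}_G/\mathcal{G}_0$.

\begin{thm}[\cite{Kr,DS}]\label{kr1}
$N_G$ is a complete \hK manifold. Its tangent space at $[T]$, with its metric
and complex structures, is the orthogonal complement of the
$\mathcal{G}_0$-orbit in the tangent space of $\mathcal{N}_G$ at $T$, which
is a quaternionic subspace of $\mathcal{A}$. Its K\"ahler forms pull back to
the restrictions of the flat ones to $\mathcal{N}_G$. The group
$\mathcal{G}/\mathcal{G}_0=G\times G$ acts with \hK moment map
$\nu_i([T])=(T_i(0),-T_i(1))$.
\end{thm}

\subsection{Holomorphic coordinates}
For $T\in\mathcal{N}_G$, put $\beta:=T_2+\I T_3$ and define
$u:[0,1]\to G^\C$ by
\[
\dot u=-(T_0+\I T_1)u,\qquad u(0)=1.
\]
Put $Q:=u(1)^{-1}$ and $\eta:=\beta(0)$. Nahm's equations for $i=2,3$ say
that $\beta(s)=\Ad_{u(s)}\eta$.

\begin{thm}[\cite{Do,Kr}]\label{kr2}
The map $[T]\mapsto(Q,\eta)$ is a biholomorphism from $N_G$ to
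$G^\C\times\g^\C\cong T^*G^\C$, and $\omega_\C$ vanishes on the cotangent
fibers $\{Q\}\times\g^\C$.
\end{thm}

In these coordinates the action and the complex moment map are
\begin{equation}\label{action}
(g_0,g_1)(Q,\eta)=(g_0Qg_1^{-1},\Ad_{g_0}\eta),\qquad
\nu_\C(Q,\eta)=(\eta,-\Ad_{Q^{-1}}\eta).
\end{equation}
Choose an embedding $G\subset SU(n)$, and let $|\cdot|$ be the
Hilbert-Schmidt norm on ${\rm End}(\C^n)$. Since $G^\C$ is closed in
$SL(n,\C)$, we may regard $N_G$ as a closed complex submanifold of
${\rm End}(\C^n)^{\oplus2}$. The action (\ref{action}) is the restriction of
a linear action of $G^\C\times G^\C$ in which $G\times G$ acts unitarily.

\subsection{Growth of the K\"ahler potential}
The $\mathcal{G}$-invariant function
\[
\E(T):=\tfrac12\|T_1\|_{L^2}^2+\tfrac14\|T_2\|_{L^2}^2+\tfrac14\|T_3\|_{L^2}^2
\]
on $\mathcal{A}$ induces a function on $N_G$, also written $\E$. We denote by
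$\xi^*$ the vector field generated by a Lie algebra element $\xi$. Part (i)
below is known \cite{DS,Ha,M}, and (ii) is a quantitative form of the growth
condition in \cite{M}. We prove both.

\begin{prop}\label{pot}
On $N_G$ the following hold.
\begin{itemize}
\item[(i)] $\omega_1=dd^c\E$, and $\langle\nu_1,\xi\rangle=d\E(I_1\xi^*)$ for
$\xi\in\g\oplus\g$.
\item[(ii)] $\log(1+|Q|^2+|\eta|^2)\le C(1+\sqrt{\E})$ for a constant $C$.
\end{itemize}
\end{prop}
\begin{proof}
(i) On $\mathcal{A}$, the form $\lambda:=d^c\E$ is given by
\[
\lambda_T(t)=\int_0^1\Big(-\langle T_1,t_0\rangle
+\tfrac12\langle T_2,t_3\rangle-\tfrac12\langle T_3,t_2\rangle\Big)ds,
\]
so $d\lambda$ is the flat form $\omega_1$. For $\xi\in C^2([0,1],\g)$ we have
$\xi^*=([\xi,T_0]-\dot\xi,[\xi,T_1],[\xi,T_2],[\xi,T_3])$, and integration by
parts gives
\begin{align*}
-\lambda_T(\xi^*)={}&\int_0^1\langle\dot T_1+[T_0,T_1]+[T_2,T_3],\xi\rangle\,ds\\
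&+\langle T_1(0),\xi(0)\rangle-\langle T_1(1),\xi(1)\rangle.
\end{align*}
The integral is zero on $\mathcal{N}_G$. Hence $\lambda|_{\mathcal{N}_G}$
vanishes along the $\mathcal{G}_0$-orbits. On their orthogonal complements it
agrees with the form $d^c\E$ of $N_G$, by Theorem \ref{kr1}. So it is the
pullback of that form, and both identities follow.

(ii) By the Cauchy-Schwarz inequality, $\int_0^1|T_1|\,ds$ and
$\int_0^1|\beta|\,ds$ are at most $c\sqrt{\E}$ for a constant $c$. Since
$T_0$ is skew-Hermitian, it does not contribute to the derivative of
$|u^{\pm1}|^2$, and
$\big|\frac{d}{ds}|u^{\pm1}|^2\big|\le2|T_1|\,|u^{\pm1}|^2$. Therefore
$|u(s)^{\pm1}|\le\sqrt n\,e^{c\sqrt{\E}}$ for all $s$. This bounds $|Q|$.
Integrating $\eta=u(s)^{-1}\beta(s)u(s)$ over $[0,1]$ gives
$|\eta|\le nc\sqrt{\E}\,e^{2c\sqrt{\E}}$, and (ii) follows.
\end{proof}

\section{Semistability on K\"ahler manifolds}\label{s3}
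Let $L$ be a compact Lie group with Lie algebra $\mathbf{l}$, let $V$ be a
finite dimensional unitary representation of $L$, and let $X\subset V$ be a
closed $L^\C$-invariant complex submanifold. Put $\ell(z):=\log(1+|z|^2)$. We
assume that $X$ has a K\"ahler form $\omega=dd^cf$, where $f\ge0$ is smooth,
$L$-invariant, and satisfies
\begin{equation}\label{growth}
\ell\le C(1+\sqrt f)
\end{equation}
for a constant $C$. Then $\langle m,\xi\rangle:=df(I_1\xi^*)$ defines a
moment map $m:X\to\mathbf{l}^*$, that is, an equivariant map with
$d\langle m,\xi\rangle=\omega(\xi^*,\cdot)$.

We also fix an $L$-invariant $\zeta_1\in\mathbf{l}^*$, and assume that
\begin{equation}\label{chi}
\chi(ke^{\I\xi}):=\langle\zeta_1,\xi\rangle\qquad(k\in L,\ \xi\in\mathbf{l})
\end{equation}
defines a pluriharmonic homomorphism $\chi:L^\C\to\R$. This holds if $L$ is
connected. In that case $\zeta_1$ is a real linear combination of
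differentials of characters of $L$, so $\chi$ is a real linear combination of
functions $\log|\chi_j|$ with $\chi_j$ holomorphic characters of $L^\C$. The
assumption is inherited by closed subgroups.

For a closed $L^\C$-invariant analytic subset $Y\subset X$, put
\[
S:=Y\cap m^{-1}(\zeta_1),\qquad
Y^{ss}:=\{z\in Y;\ \overline{L^\C z}\cap S\neq\varnothing\}.
\]
We use the following standard facts. For (i) see \cite{HL,HH}, and for (ii)
see \cite[\S3]{HKLR}, \cite[\S7]{Kir} and \cite{S}.

\begin{thm}\label{quot}
{\rm(i)} $Y^{ss}$ is open in $Y$. There are a complex analytic space
$Y^{ss}/\!/L^\C$ and a surjective invariant holomorphic map
$\pi:Y^{ss}\to Y^{ss}/\!/L^\C$, through which every invariant holomorphic map
from $Y^{ss}$ to a complex analytic space factors uniquely. The induced map
$S/L\to Y^{ss}/\!/L^\C$ is a homeomorphism, and this defines the analytic
structure of $S/L$.

{\rm(ii)} Suppose that $X$ is hyper-K\"ahler with $\omega_1=\omega$, that
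$(m,m_\C)$ is a \hK moment map, that $Y=m_\C^{-1}(\zeta_\C)$ for an invariant
$\zeta_\C$, and that $L$ acts freely on $S$. Then $S/L$ is a \hK manifold,
whose K\"ahler forms $\bar\omega_i$ pull back to $\omega_i|_S$. It is
complete if $X$ is. Moreover $\pi:Y^{ss}\to S/L$ is a holomorphic principal
$L^\C$-bundle, $S$ is a smooth principal $L$-subbundle, and
$\pi^*\bar\omega_\C=\omega_\C|_{Y^{ss}}$.
\end{thm}

The function $t\mapsto f(e^{\I t\xi}z)$ has first derivative
$\langle m,\xi\rangle$ and second derivative
$\omega(\xi^*,I_1\xi^*)\ge0$, both evaluated at $e^{\I t\xi}z$. So it lies
above its tangent line at $t=0$, which gives
\begin{equation}\label{convex}
f(gz)\ge f(z)+\chi(g)\qquad(z\in S,\ g\in L^\C).
\end{equation}

We say that $z\in Y$ is \emph{tame} if there is no sequence $g_j\in L^\C$
such that $g_jz$ converges and $\chi(g_j)\to+\infty$. This property depends
only on the orbit of $z$, and does not involve $f$.

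\begin{lem}\label{key}
If $z$ is tame, there is $A>0$ such that $\chi(g)\le A(1+\ell(gz))$ for all
$g\in L^\C$.
\end{lem}
\begin{proof}
The sublevel sets of $\ell$ in $Y$ are compact. So there is $A>0$ such that
$\chi(g')\le A$ whenever $\ell(g'z)\le\ell(z)+1$. Now let $g=ke^{\I\xi}$ be
arbitrary. Diagonalizing the Hermitian operator $\I\xi$ on $V$, we get
\[
\ell(e^{\I t\xi}z)=\log\Big(1+\sum_p|z_p|^2e^{2\lambda_pt}\Big),\qquad
\lambda_p\in\R,
\]
which is convex in $t$. For $t:=(1+\ell(gz))^{-1}\in(0,1]$ we obtain
\[
\ell(e^{\I t\xi}z)\le(1-t)\ell(z)+t\,\ell(gz)\le\ell(z)+1.
\]
Hence $t\chi(g)=\chi(e^{\I t\xi})\le A$.
\end{proof}

\begin{prop}\label{crit}
A point of $Y$ lies in $Y^{ss}$ if and only if the closure of its
$L^\C$-orbit contains a tame point.
\end{prop}
\begin{proof}
By (\ref{convex}), every point of $S$ is tame. It remains to show that
$\overline{L^\C z}$ meets $S$ when $z$ is tame.

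Let $\Gamma$ be the closure of $\{(gz,\chi(g));\ g\in L^\C\}$ in $Y\times\R$,
and put $F(w,\tau):=f(w)-\tau$. If $(w,\tau)\in\Gamma$ and
$F(w,\tau)\le F(z,0)$, then Lemma \ref{key} and (\ref{growth}) give
\[
f(w)-f(z)\le\tau\le A(1+\ell(w))\le A+AC\big(1+\sqrt{f(w)}\big).
\]
This bounds $f(w)$, and therefore $\tau$ and $|w|$. So $F|_\Gamma$ attains
its minimum at some point $(w,\tau)$, and $w\in\overline{L^\C z}$. Since
$(gw,\tau+\chi(g))\in\Gamma$ for every $g\in L^\C$, the function
$g\mapsto f(gw)-\chi(g)$ is minimal at $g=1$. Differentiating along
$e^{\I t\xi}$ gives $m(w)=\zeta_1$.
\end{proof}

The next lemma is the known formula for the potential of a K\"ahler quotient
\cite{HKLR,BG}, in the form we need.

\begin{lem}\label{kappa}
In the situation of Theorem \ref{quot} {\rm(ii)}, there is a smooth function
$\kappa:Y^{ss}\to\R$ with
\[
\kappa(gy)=\kappa(y)+\chi(g),\qquad dd^c\kappa=\pi^*\bar\omega_1.
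\]
\end{lem}
\begin{proof}
Since $Y^{ss}=L^\C\times_LS$, we can define $\kappa(gz):=f(z)+\chi(g)$ for
$z\in S$ and $g\in L^\C$. The first identity is clear. By (\ref{convex}), the
function $f-\kappa$ on $Y^{ss}$ is nonnegative and vanishes on $S$. So its
differential is zero at each point of $S$, and $d^c\kappa$ and $d^cf$
restrict to the same $1$-form on $S$. Hence $(dd^c\kappa)|_S=\omega_1|_S$.

In a local holomorphic trivialization $L^\C\times U$ of $\pi$ we have
$\kappa(g,b)=\chi(g)+\kappa(1,b)$. As $\chi$ is pluriharmonic, $dd^c\kappa$
is the pullback of a form on $U$. Restricting to $S$ shows that this form is
$\bar\omega_1$.
\end{proof}

\section{Proof of the main result}\label{s4}
We apply Section \ref{s3} to the two sets of data
\begin{align*}
&L=K,&&X=M,&&f=\tfrac14|x|^2,&&Y=\mu_\C^{-1}(\iota^*\zeta_\C),\\
&L=H,&&X=M\times N_G,&&f'=\tfrac14|x|^2+\E,&&Y'=\sigma_\C^{-1}(\zeta_\C),
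\end{align*}
at the levels $\iota^*\zeta_1$ and $\zeta_1$. Objects belonging to the second
set carry a prime. By Proposition \ref{pot}, (\ref{growth}) holds in both
cases, and the moment maps are $\mu_1$ and $\sigma_1$. Thus
$S=\mu^{-1}(\iota^*\zeta)$ and $S'=\sigma^{-1}(\zeta)$. The homomorphism
(\ref{chi}) for $K$ is the restriction of the one for $H$, and we write
$\chi$ for both.

\subsection{Comparison of orbits}\label{s41}
Here we rederive the orbit correspondence of \cite[\S4.1]{Ha}. By
(\ref{action}), $H^\C$ acts on $G^\C$ by $Q\mapsto\rho_0(h)Q\rho_1(h)^{-1}$.
The stabilizer of $1$ is $K^\C$, by uniqueness of the polar decomposition in
$G^\C$. Surjectivity of $\bar\rho$ means that this action is transitive.
Hence
\[
a:H^\C\to G^\C,\qquad a(h):=\rho_0(h)\rho_1(h)^{-1},
\]
is a surjective holomorphic submersion whose fibers are the cosets $hK^\C$.

\begin{lem}\label{fiber}
The projection $(x,1,\eta)\mapsto x$ is a $K^\C$-equivariant biholomorphism
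from $Y'\cap\{Q=1\}$ onto $Y$.
\end{lem}
\begin{proof}
A point $(x,1,\eta)$ lies in $Y'$ if and only if
$\rho^*(\eta,-\eta)=\zeta_\C-\hat\mu_\C(x)$. The linear map
$\eta\mapsto\rho^*(\eta,-\eta)$ is the transpose of the differential of $a$
at $1$. So it is an isomorphism onto the annihilator of ${\rm Lie}(K^\C)$.
Thus a solution $\eta$ exists exactly when $x\in Y$, and then it is unique
and holomorphic in $x$. Equivariance is clear.
\end{proof}

Let $\hat\psi(x)=(x,1,\eta(x))$ be the inverse map. Given a local holomorphic
section $\gamma:U\to H^\C$ of $a$, define a holomorphic map
\[
r:Y'\cap\{Q\in U\}\to Y,\qquad r(x,Q,\eta):=\gamma(Q)^{-1}x.
\]
For $y=(x,Q,\eta)$ in its domain, $\gamma(Q)^{-1}y$ lies in $Y'\cap\{Q=1\}$,
and so
\begin{equation}\label{r1}
y=\gamma(Q)\,\hat\psi(r(y)).
\end{equation}
In particular $Y'=H^\C\hat\psi(Y)$. Also, for $x\in Y$ and $h\in a^{-1}(U)$,
\begin{equation}\label{r2}
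r(h\hat\psi(x))=kx,\qquad\text{where }k:=\gamma(a(h))^{-1}h\in K^\C.
\end{equation}

\subsection{Comparison of semistability}
\begin{prop}\label{ss}
A point $x\in Y$ lies in $Y^{ss}$ if and only if $\hat\psi(x)\in(Y')^{ss}$.
Consequently $(Y')^{ss}=H^\C\hat\psi(Y^{ss})$.
\end{prop}
\begin{proof}
We compare convergent sequences in the two orbits. If $k_j\in K^\C$ and
$k_jx\to x'$, then $k_j\hat\psi(x)\to\hat\psi(x')$. Conversely, let
$h_j\in H^\C$ and $h_j\hat\psi(x)\to y$. Then $a(h_j)$ converges to the
$G^\C$-component $Q$ of $y$. Choose $\gamma$ near $Q$, and for large $j$ put
$k_j:=\gamma(a(h_j))^{-1}h_j\in K^\C$. By (\ref{r2}),
\[
k_jx\to r(y),\qquad\chi(h_j)-\chi(k_j)\to\chi(\gamma(Q)).
\]

These two observations show that, for every $x\in Y$, the point $x$ is tame
for $K^\C$ if and only if $\hat\psi(x)$ is tame for $H^\C$. With (\ref{r1})
they also show that
\[
\overline{H^\C\hat\psi(x)}=H^\C\hat\psi\big(\overline{K^\C x}\big).
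\]
So one orbit closure contains a tame point if and only if the other does, and
Proposition \ref{crit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The map $\pi'\circ\hat\psi$ is defined on $Y^{ss}$ by Proposition \ref{ss},
and it is holomorphic and $K^\C$-invariant. By Theorem \ref{quot} (i), there
is a holomorphic map
\[
\psi:S/K\to S'/H,\qquad\psi\circ\pi=\pi'\circ\hat\psi.
\]
By Proposition \ref{ss} and (\ref{r2}), the local holomorphic maps
$\pi\circ r$ patch together to the $H^\C$-invariant map
$h\hat\psi(x)\mapsto\pi(x)$ on $(Y')^{ss}$. This induces a holomorphic map
$S'/H\to S/K$, which is inverse to $\psi$. The first assertion is proved.

Now let $K$ act freely on $S$. Then $K^\C$ acts freely on $Y^{ss}$, by Theorem
\ref{quot} (ii). An element $h\in H^\C$ fixing $\hat\psi(x)$ has $a(h)=1$, so
it lies in $K^\C$ and fixes $x$. Hence $H^\C$ acts freely on
$(Y')^{ss}=H^\C\hat\psi(Y^{ss})$, and in particular $H$ acts freely on $S'$.
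Since $M$ and $N_G$ are complete, both quotients are smooth complete \hK
manifolds by Theorem \ref{quot} (ii).

The $N_G$-component of $\hat\psi$ takes values in the fiber $\{Q=1\}$, on
which the holomorphic symplectic form vanishes. So on $Y^{ss}$ we have
\[
\pi^*\psi^*\omega_\C^\zeta=\hat\psi^*(\omega_\C^M+\omega_\C^{N_G})
=\omega_\C^M|_{Y^{ss}}=\pi^*\omega_\C^{\iota^*\zeta}.
\]
Finally, let $\kappa$ and $\kappa'$ be the functions of Lemma \ref{kappa}.
The difference $\kappa'\circ\hat\psi-\kappa$ is $K^\C$-invariant, so it equals
$v\circ\pi$ for a smooth function $v$ on $S/K$. Then
\[
\pi^*\big(\psi^*\omega_1^\zeta-\omega_1^{\iota^*\zeta}\big)
=dd^c(\kappa'\circ\hat\psi-\kappa)=\pi^*dd^cv.
\]
Since $\pi$ is a surjective submersion, the two identities of the theorem
follow. \qed

\begin{rem}
By (\ref{convex}), $\kappa(y)=\min_{g\in L^\C}(f(gy)-\chi(g))$ in Lemma
\ref{kappa}. Thus $v$ is the difference of two such minima.
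\end{rem}

\section{An example}\label{s5}
Let $H=G=U(1)$, $\rho(h)=(h,1)$ and $\zeta=0$, and let $H$ act on $M=\C^2$ by
$(z,w)\mapsto(hz,h^{-1}w)$. Give $\I\in\g$ length one. Then $K$ is trivial,
and $\sigma^{-1}(0)/H$ is the Taub-NUT space. Nahm's equations say that
$T_1,T_2,T_3$ are constant, so
$\E=\frac12(\log|Q|)^2+\frac14|\eta|^2$ on $N_G=\C^*\times\C$. Since
$|\eta(z,w)|=|zw|$, Theorem \ref{main} and the remark above give
$\psi^*\omega_\C^0=dz\wedge dw$ and
\[
\psi^*\omega_1^0=dd^c\Big(\frac{|zw|^2}{4}
+\min_{t\in\R}\frac{e^{2t}|z|^2+e^{-2t}|w|^2+2t^2}{4}\Big).
\]
This recovers LeBrun's description \cite{L} of the Taub-NUT metric as a
K\"ahler metric on $\C^2$.

\end{document}
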